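\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cdet}{\mathrm{Cdet}}
\newcommand{\cperm}{\mathrm{Cperm}}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fx}[1]{\F\langle #1\rangle}
\newcommand{\abs}[1]{\left|#1\right|}

\title{Hardness of the Noncommutative Determinant by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Arvind and Srinivasan that the
  \emph{noncommutative} determinant is as hard as the permanent. The
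  permanent is written directly as one entry of a noncommutative
  determinant. We obtain the following:
  \begin{itemize}
  \item A noncommutative circuit of size $s$ for the determinant of order
    $n^2$ yields one of size $O(s)$ for the permanent of order $n$. If the
    determinant has order $2n$, the bound is $O(n^3s)$.
  \item Over every field, the permanent of order $n$ is an entry of a
    determinant of order $n^2$ over $2\times 2$ matrices, and also of a
    determinant of order $2n$ over $n\times n$ matrices.
  \item The permanent of a nonnegative rational matrix reduces in
    polynomial time to the determinant over a fixed Clifford algebra of
    dimension $16$.
  \end{itemize}
  The one tool is that the noncommutative determinant is the ordinary
  determinant with its monomials \emph{sorted} by row.
\end{abstract}

\section{Introduction}

Nisan \cite{N91} proved that algebraic branching programs for the
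determinant need exponential size when the variables do not commute. For
general circuits, the first evidence of hardness came from Arvind and
Srinivasan \cite{AS18}. They reduced the permanent to the row-ordered, or
\emph{Cayley}, determinant in three settings: noncommutative circuits,
algorithms over matrix algebras, and algorithms over Clifford algebras.
The last two matter because fast algorithms there would turn determinantal
estimators \cite{GG81,B00,CRS03} into approximation algorithms for the
permanent. Their proof finds a family of permutations of constant sign,
builds a branching program that recognizes it, and applies this program to
the determinant through a Hadamard product. Clifford algebras are handled
by a further construction.

Chien, Harsha, Sinclair and Srinivasan \cite{CHSS11} then proved hardness
over $2\times 2$ matrices by adapting the gadgets in Valiant's reduction
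from \#3SAT \cite{V79b}. Bl\"aser \cite{Bl15} extended this to a dichotomy
for finite-dimensional algebras. The simplest proof for a fixed algebra
that we know is Gentry's \cite{G14}. It encodes a Boolean formula as a
product program in the manner of Barrington, and then builds a matrix whose
determinant sums the program over all inputs. All three proofs reach the
permanent only by way of a Boolean counting problem.

Very recently, Raz \cite{R26} proved $2^{\Omega(n)}$ lower bounds for
noncommutative circuits computing either polynomial; he also reports
independent lower bounds by Liu and by Sra. Since the permanent has
circuits of size $2^{O(n)}$, the circuit statement of \cite{AS18} is a
formal consequence. That route rests on a deep theorem about the asymptotic
spectrum of tensors, however, and it gives no reduction between the
algorithmic problems.

\subsection*{Our results}

We prove the hardness results of \cite{AS18} for the Cayley determinant in
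all three settings. The proofs use no branching programs, Hadamard products
or Boolean formulas, and they quote no earlier result.

\begin{enumerate}
\item We show that the permanent of order $n$ is an entry of a Cayley
  determinant of order $n^2$ over $2\times 2$ matrices
  (Theorem~\ref{thm_two}). The product
  $\prod_j(x_{1j}+\cdots+x_{nj})$ is an ordinary determinant, and it
  consists of the monomials of the permanent together with monomials that
  repeat a first index. The Cayley determinant sorts every monomial, which
  brings repeated indices next to each other. A matrix of square zero then
  removes them.

  This identity alone gives the polynomial-size and polynomial-time
  reductions in all three settings, over algebras of constant dimension.
  We have not found it in the literature.

\item The theorems of \cite{AS18} are stated for determinants of order
  $2n$. We recover that order by a second short use of sorting
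  (Theorem~\ref{thm_linear}). Here the underlying idea is theirs. The
  matrix is a variant of the interleaved one in their Clifford algebra
  section, with matrix units as entries. We only shorten the argument:
  sorting makes their sign lemma and branching program unnecessary.
\end{enumerate}

Several ingredients are borrowed. Interleaving the rows of independent
blocks, so that distant factors of a product are correlated, is central to
\cite{AS18} and \cite{G14}; see also \cite{ER14}. The description of the
permanent by a product of linear forms is classical and underlies Ryser's
formula \cite{Ry63}. Writing a sum as a bordered determinant is a basic
case of Valiant's universality theorem \cite{V79a}.

\section{Preliminaries}

All rings are associative with $1$, and $\F$ is an arbitrary field. We
write $\fx{Y}$ for the ring of polynomials in a set $Y$ of noncommuting
variables, and $M_k(R)$ for the ring of $k\times k$ matrices over $R$. The
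matrix $E_{ij}$ has a $1$ in position $(i,j)$ and zeros elsewhere.

\subsection{Determinants and permanents}

The \emph{order} of a square matrix is its number of rows. For a matrix $M$
of order $m$ over a ring $R$, the \emph{Cayley determinant} is
\[
  \cdet(M)=\sum_{\sigma\in S_m}\sgn(\sigma)\,
  M(1,\sigma(1))\,M(2,\sigma(2))\cdots M(m,\sigma(m))\in R.
\]
The \emph{Cayley permanent} $\cperm(M)$ is the same sum without the signs.
When the entries are taken to commute we write $\det$ and $\perm$. For a
matrix of $m^2$ distinct noncommuting variables we write $\cdet_m$ and
$\cperm_m$. Throughout, $Y=(y_{ij})$ is such a matrix of order $n$.

If a ring homomorphism $\varphi$ is applied to every entry of $M$, the
Cayley determinant becomes $\varphi(\cdet(M))$. In particular, identities
for $\cdet$ are preserved by substitutions for noncommuting variables.

\subsection{Circuits}

A \emph{noncommutative arithmetic circuit} over $\F$ is a directed acyclic
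graph whose leaves hold variables or elements of $\F$. Every other gate
adds or multiplies an ordered pair of earlier gates. One gate is the
output, and the \emph{size} is the number of gates.

\section{The Sorting Lemma}

Fix a totally ordered set of variables. For a commutative polynomial $f$
with integer coefficients, let $\sort(f)$ be the noncommutative polynomial
obtained by writing the variables of each monomial in increasing order. The
map $\sort$ is additive.

\begin{lemma}\label{lemma_sort}
  Let $M$ be a square matrix whose entries are integers or variables, with
  no variable occurring twice. Order the variables by reading $M$ row by
  row. Then $\cdet(M)=\sort(\det M)$.
\end{lemma}

\begin{proof}
  Each term of $\cdet(M)$ is an integer times a word whose variables are
  already in increasing order. It is therefore the image under $\sort$ of
  the corresponding term of $\det M$. Now add up the terms.
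\end{proof}

Thus we may evaluate $\det M$ by ordinary linear algebra and restore the
order of the factors afterwards.

\section{The permanent as a Cayley determinant}

Define $2\times 2$ matrices $N_i=E_{12}$ for odd $i$ and $N_i=E_{21}$ for
even $i$. Then $N_i^2=0$, while $N_1N_2\cdots N_n$ is $E_{11}$ for even $n$
and $E_{12}$ for odd $n$.

\begin{theorem}\label{thm_two}
  There is an explicit matrix $B$ of order $n^2$ over $M_2(\fx{Y})$, each
  of whose entries is $0$, $\pm I_2$ or some $y_{ij}N_i$, such that
  \[
    \cdet(B)=\cperm(Y)\cdot N_1N_2\cdots N_n .
  \]
\end{theorem}

\begin{proof}
  Let $X_i=\diag(x_{i1},\ldots,x_{in})$, and consider the following matrix
  of order $n^2$, in which blank blocks are zero:
  \[
    M=\begin{pmatrix}
      X_1 & -I_n & \cdots & -I_n\\
      X_2 & I_n & & \\
      \vdots & & \ddots & \\
      X_n & & & I_n
    \end{pmatrix}.
  \]
  Adding the other block rows to the first one shows that
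  $\det M=\det(X_1+\cdots+X_n)$. Reading $M$ row by row lists the $x_{ij}$
  in lexicographic order. Hence, by Lemma~\ref{lemma_sort},
  \[
    \cdet(M)=\sort\Bigl(\,\prod_{j=1}^n(x_{1j}+\cdots+x_{nj})\Bigr).
  \]
  Obtain $B$ from $M$ by substituting $y_{ij}N_i$ for $x_{ij}$ and $cI_2$
  for each integer $c$. If a sorted word repeats a first index $i$, then it
  does so in two adjacent positions, and it vanishes because $N_i^2=0$. The
  remaining words use each first index once and each second index once.
  They are the words $x_{1,\pi(1)}\cdots x_{n,\pi(n)}$ for $\pi\in S_n$,
  each with coefficient $1$, and they become
  $y_{1,\pi(1)}\cdots y_{n,\pi(n)}\,N_1\cdots N_n$.
\end{proof}

For example, when $n=2$ we have
$\cdet(M)=x_{11}x_{12}+x_{11}x_{22}+x_{12}x_{21}+x_{21}x_{22}$. The
substitution kills the first and last words and leaves
$(y_{11}y_{22}+y_{12}y_{21})E_{11}$.

With larger matrices as entries, the order drops to $2n$.

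\begin{theorem}\label{thm_linear}
  For every $S\geq n$ there is an explicit matrix $B'$ of order $2n$ over
  $M_S(\fx{Y})$, each of whose entries is $0$, some $E_{j1}$ or some
  $y_{ij}E_{1j}$, such that $\cdet(B')=\cperm(Y)\cdot E_{11}$.
\end{theorem}

\begin{proof}
  For $i,j\in[n]$ let $M(2i-1,2j-1)=u_{ij}$ and $M(2i,2j)=v_{ij}$, and let
  all other entries of $M$ be zero. Listing the odd indices first, in both
  rows and columns, shows that $\det M=\det(u_{ij})\det(v_{ij})$. By
  Lemma~\ref{lemma_sort},
  \[
    \cdet(M)=\sum_{\sigma,\tau\in S_n}\sgn(\sigma)\sgn(\tau)\,
    (u_{1,\sigma(1)}v_{1,\tau(1)})\cdots(u_{n,\sigma(n)}v_{n,\tau(n)}).
  \]
  Obtain $B'$ by substituting $y_{ij}E_{1j}$ for $u_{ij}$ and $E_{j1}$ for
  $v_{ij}$. Then $u_{ij}v_{ik}$ becomes $y_{ij}E_{11}$ if $j=k$ and $0$
  otherwise. Only the terms with $\sigma=\tau$ survive, and their sum is
  $\cperm(Y)\cdot E_{11}$.
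\end{proof}

The hardness results for circuits and for matrix algebras follow at once.

\begin{corollary}\label{cor_ckt}
  If $\cdet_{n^2}$ has a noncommutative circuit of size $s$, then
  $\cperm_n$ has one of size $O(s)$. If $\cdet_{2n}$ has one of size $s$,
  then $\cperm_n$ has one of size $O(n^3s)$. The same bounds hold for
  commutative circuits computing the permanent of order $n$.
\end{corollary}

\begin{proof}
  Evaluate the circuit at $B$, or at $B'$ with $S=n$, reading each constant
  $c$ as $cI$. Every gate now holds a $k\times k$ matrix, where $k=2$ or
  $k=n$. At the leaves, the entries of these matrices are constants or
  variables $y_{ij}$. At any other gate they are computed from the entries
  at its two children with $O(k^3)$ gates, by the usual formulas for the
  matrix sum and product. One entry at the output is $\cperm(Y)$. For the
  last statement, let the variables commute.
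\end{proof}

\begin{corollary}\label{cor_algm}
  Over any field $\F$, the permanent of order $n$ reduces in polynomial
  time to one Cayley determinant of order $n^2$ over $M_2(\F)$. It also
  reduces to one Cayley determinant of order $2n$ over $M_S(\F)$, for any
  polynomially bounded $S\geq n$.
\end{corollary}

\begin{proof}
  Given $A\in M_n(\F)$, put $y_{ij}=A(i,j)$ in $B$ or $B'$. Writing down
  the resulting matrix takes only copies of entries of $A$ and the
  constants $0,\pm1$. Then $\perm(A)$ is the $(1,1)$ or $(1,2)$ entry of
  its Cayley determinant.
\end{proof}

\section{Hardness over Clifford algebras}

Consider the real algebra generated by $e_1,\ldots,e_m$ subject to
$e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\neq j$. It has a basis consisting of
the products $e_T=\prod_{i\in T}e_i$, taken in increasing order, for
$T\subseteq[m]$. As in \cite{CRS03,AS18}, the \emph{Clifford algebra}
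$CL_m$ is the subalgebra spanned by the $e_T$ with $|T|$ even. It has
dimension $2^{m-1}$, and its norm is given by
$\abs{\sum_T c_Te_T}^2=\sum_T c_T^2$. We need only the standard fact that
$CL_5$ contains the $2\times 2$ real matrices.

\begin{lemma}\label{lemma_clifford}
  There is a homomorphism of real algebras $\varphi:M_2(\R)\to CL_5$, with
  rational coefficients, such that
  $\varphi(E_{11})=\frac12(1-e_1e_2e_3e_5)$ and
  $\varphi(E_{12})=\frac12(e_1e_2e_3e_4+e_4e_5)$.
\end{lemma}

\begin{proof}
  The elements $a=e_1e_2e_3e_4$ and $b=e_4e_5$ satisfy $a^2=1$, $b^2=-1$
  and $ab=-ba$. So do the matrices $\alpha=E_{12}+E_{21}$ and
  $\beta=E_{12}-E_{21}$. These relations determine the multiplication table
  of the basis $I_2,\alpha,\beta,\alpha\beta$ of $M_2(\R)$, so sending this
  basis to $1,a,b,ab$ defines a homomorphism. Finally,
  $E_{11}=\frac12(I_2-\alpha\beta)$, $E_{12}=\frac12(\alpha+\beta)$ and
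  $ab=e_1e_2e_3e_5$.
\end{proof}

\begin{theorem}\label{thm_clifford}
  Given a rational matrix $A$ of order $n$, one can construct in polynomial
  time a matrix $C$ of order $n^2$ over $CL_5$ such that
  $\abs{\cdet(C)}^2=\perm(A)^2/2$.
\end{theorem}

\begin{proof}
  Put $y_{ij}=A(i,j)$ in the matrix $B$ of Theorem~\ref{thm_two}, and apply
  $\varphi$ to every entry. The Cayley determinant of the result is
  $\perm(A)$ times either $\varphi(E_{11})$ or $\varphi(E_{12})$. Both
  elements have squared norm $1/2$.
\end{proof}

\begin{corollary}
  If $\cdet(C)$ or $\abs{\cdet(C)}^2$ is computable in polynomial time over
  $CL_5$, then so is the permanent of nonnegative rational matrices. For
  fixed $0<\delta<1$, a polynomial-time $(1\pm\delta)$-approximation of
  $\abs{\cdet(C)}^2$ gives one of this permanent. Both statements remain
  true with $CL_{\lfloor\varepsilon\log N\rfloor}$ in place of $CL_5$,
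  where $N$ is the order of $C$ and $\varepsilon>0$ is fixed.
\end{corollary}

\begin{proof}
  As $\perm(A)\geq0$, it is the square root of $2\abs{\cdet(C)}^2$. For the
  approximation, note that $1-\delta<\sqrt{1-\delta}$ and
  $\sqrt{1+\delta}<1+\delta$, so it suffices to take the square root with a
  small constant relative error. The last statement holds because
  $CL_5\subseteq CL_m$, with the same norm, whenever $m\geq5$. This covers
  all but finitely many $n$.
\end{proof}

\begin{remark}
  The exact parameters of the Clifford algebra reduction in \cite{AS18}
  also follow. Let $n=2^\ell$, and for $t\in[\ell]$ let $\varphi_t$ be the
  copy of $\varphi$ on the generators $e_{5t-4},\ldots,e_{5t}$. Even
  products of disjoint sets of generators commute, so
  $K_1\otimes\cdots\otimes K_\ell\mapsto
  \varphi_1(K_1)\cdots\varphi_\ell(K_\ell)$ defines a homomorphism
  $M_n(\R)\to CL_{5\ell}$, computable in time polynomial in $n$. It sends
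  $E_{11}$ to a combination of $2^\ell$ distinct basis elements with
  coefficients $\pm2^{-\ell}$. Applied to $B'$ with $S=n$ and
  $y_{ij}=A(i,j)$, it gives a matrix $C'$ of order $2n$ over $CL_{5\ell}$
  with $\abs{\cdet(C')}^2=\perm(A)^2/2^\ell$.
\end{remark}

\section{Discussion}

The permanent is easy in characteristic $2$, so Corollary~\ref{cor_algm}
gives no hardness there, and neither does the corresponding theorem of
\cite{AS18}. That case is settled in \cite{Bl15,G14}, which also cover many
more algebras than we do. We have not treated the symmetrized and Moore
determinants, for which \cite{AS18} has additional results.

Theorem~\ref{thm_two} has entries of constant size and order $n^2$, whereas
Theorem~\ref{thm_linear} has entries of size $n$ and order $2n$. Can the
two advantages be combined? That is, is the permanent of order $n$ an entry
of a Cayley determinant of order $O(n)$ over matrices of constant size?

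\end{document}
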